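\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\mush}{\mu\mathrm{sh}}
\newcommand{\muhom}{\mu\mathrm{hom}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Null}{Null}
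\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\sing}{ss}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\title[Recollement and localization]{Recollement and localization\\ for microlocal Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadler proposed that the Fukaya category of a Weinstein manifold is glued by recollement from the Fukaya categories of its Weinstein cells. From this hypothesis he derived a localization of the category over the conic topology. We prove both the recollement and the localization theorem in the microlocal model of the Fukaya category, for arbitrary Maslov data. For microsheaves without finiteness conditions, the recollement holds for every subdomain of every Liouville manifold. It preserves constructibility under a tameness condition satisfied by generic analytic gradient flows. We also identify Nadler's sheaf of localized categories with the Nadler--Shende sheaf of microsheaves.
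\end{abstract}

\maketitle

\section{Introduction}

A sheaf on a stratified space can be taken apart along the strata and put back together. The formal expression of this is a recollement: restriction to an open set has fully faithful adjoints on both sides, and what it forgets is a sheaf on the closed complement. A Weinstein manifold is partitioned by the coisotropic unstable cells of its Liouville flow, and Nadler~\cite{N} proposed that its Fukaya category obeys the same law. His main theorem \cite[Theorem~1.4]{N} takes this as a hypothesis, and concludes that the category localizes to a sheaf on the conic topology.

We prove both the hypothesis and the conclusion in the microlocal model of the Fukaya category. The recollement turns out to hold more generally than was predicted: it needs neither a Morse function nor isotropic supports. We first fix the setting, then state the two theorems and discuss their precursors.

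\subsection{Setup}

Fix a field $k$. A \emph{Liouville target} is a Liouville manifold $(M,\theta)$ with a Maslov datum over $k$, and likewise for a \emph{Weinstein target}. The background structures of \cite{N} provide such a datum.

Shende~\cite{Sh} and Nadler--Shende~\cite{NS} attach to a target a sheaf $\cF$ of stable $\infty$-categories on $M$. Its sections are the microsheaves on the contactization $M\times\R$ supported on $M\times\{0\}$. For a closed conic set $C$, we write $\cF_C\subset\cF$ for the objects supported in $C$.

When $M$ is analytic, $\cF^c\subset\cF$ denotes the \emph{constructible} objects, those with definable isotropic support and perfect microstalks. A \emph{characteristic cone} is a closed conic definable isotropic subset $\Lambda\subset M$ containing the core. An analytic Weinstein manifold is \emph{tame} if its Liouville field is linear and diagonal in analytic Darboux coordinates near each zero. This makes precise the standing assumption of \cite{N} that the data are analytic, generic and definable; see Remark~\ref{generic}.

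The category $\cF^c(M)$ is our model for Nadler's $\Perf F(M)$. For a stably polarized Weinstein manifold, Ganatra--Pardon--Shende \cite[Theorem~1.4]{GPS} identify $\cF_\Lambda(M)$ with modules over the wrapped Fukaya category stopped at $\Lambda^\infty$. Under this identification, $\cF^c_\Lambda(M)$ consists of the proper modules. Thus in that case our results are statements about Floer-theoretic categories.

\begin{Remark}
Nadler defines $\Perf F(M)$ as the category generated by geometric Lagrangian branes. We do not prove that such branes generate $\cF^c(M)$. In using proper modules as the infinitesimal Fukaya category we follow \cite[Section~1.1]{GPS}.
\end{Remark}

\subsection{Recollement for microsheaves}

A \emph{Liouville open subset} of $M$ is the flow-out of a compact domain along whose boundary the Liouville field points outward.

\begin{Theorem}\label{main1}
Let $M$ be a Liouville target, $M^\circ\subset M$ a Liouville open subset, and $C=M\setminus M^\circ$.
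\begin{enumerate}
\item The restriction $j^*:\cF(M)\to\cF(M^\circ)$ has a fully faithful left adjoint $j_!$ and a fully faithful right adjoint $j_*$. Hence the inclusion $i_*:\cF_C(M)\to\cF(M)$ has adjoints $i^*,i^!$, and there are exact triangles
\[
j_!j^*\to \mathrm{id}\to i_*i^*\xrightarrow{[1]},\qquad i_*i^!\to\mathrm{id}\to j_*j^*\xrightarrow{[1]}.
\]
\item If $M$ is Weinstein, then $C$ may be any closed union of unstable cells. If moreover $C$ is a coisotropic submanifold with Hamiltonian reduction $q:C\to N$, then $\cF_C(M)\simeq\cF(N)$.
\item If $M$ is tame, the six functors preserve constructible objects. Every characteristic cone $\Lambda$ lies in a characteristic cone $\Lambda^+\subset\Lambda\cup C$ such that the functors preserve the condition of support in $\Lambda^+$.
\end{enumerate}
\end{Theorem}

The equivalence in (2) matches constructible objects when $C$ and $q$ are analytic. So (2) and (3) give the pattern of \cite[(1.1), (1.2)]{N} for $\cF^c$. Write $q_p:C_p\to M_p$ for the reduction of the unstable cell of a zero $p$. Removing one cell at a time gives the proposed categorical Morse homology.

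\begin{Corollary}\label{morse}
For a Weinstein target, $\cF(M)$ is an iterated recollement of the categories $\cF(M_p)$. If $M$ is tame, $\cF^c(M)$ is an iterated recollement of the categories $\cF^c(M_p)$.
\end{Corollary}

\subsection{Localization of microsheaves}

Nadler builds his sheaf from the global category and its notion of support. For a conic open set $U$, let $\Null(M,U)$ consist of the global objects whose support misses $U$. He divides by $\Null(M,U)$, sheafifies in idempotent-complete categories, and then imposes support in $\Lambda$.

\begin{Theorem}\label{main2}
Let $M$ be a Weinstein target. On the conic topology, $\cF$ is the sheafification of
\[
U\longmapsto \cF(M)/\Null(M,U).
\]
If $M$ is tame, the same holds for $\cF^c$. Thus Nadler's construction, applied to $\cF^c(M)$ and a characteristic cone $\Lambda$, yields the sheaf $\cF^c_\Lambda$. It has the following properties.
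\begin{enumerate}
\item Its support lies in $\Lambda$.
\item Its global sections are the objects of $\cF^c(M)$ supported in $\Lambda$.
\item Its restriction to an open union of cells $M^\circ$ is the sheaf constructed from $\cF^c(M^\circ)$ and $\Lambda\cap M^\circ$.
\item If $C_p$ is closed in $M^\circ$, its sections over $M^\circ$ supported on $C_p$ form the category $\cF^c_{\Lambda_p}(M_p)$, where $\Lambda_p=\{y\in M_p \mid q_p^{-1}(y)\subset\Lambda\}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Items (1) and (4) differ slightly from those of \cite[Theorem~1.4]{N}, and they must. For $M=\mathbb C$ and $\Lambda=\{0\}$ the sheaf vanishes, so its support need not equal $\Lambda$. Our $\Lambda_p$ agrees with Nadler's $q_p(\Lambda\cap C_p)$ when $\Lambda\cap C_p$ is a union of leaves. But if $\Lambda$ is the zero section of $T^*S^1$ and $C_p$ is a fiber, then $q_p(\Lambda\cap C_p)$ is the point $M_p$, while no nonzero object is supported on $\Lambda\cap C_p$.
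\end{Remark}

\subsection{Influences}

The closest earlier results are those of \cite{Sh,NS,GPS}, which for each fixed $\Lambda$ exhibit the Fukaya category as the global sections of a sheaf. The restriction functors of $\cF_\Lambda$ have adjoints for formal reasons. In general these are not fully faithful and do not preserve constructibility, as one sees by restricting local systems from a circle to an arc. Fully faithful Viterbo transfers from a Weinstein subdomain are known \cite{NS,LNS}, for objects supported on its core. The content of Theorem~\ref{main1} lies in extending objects whose support accumulates on $C$. Algebraic analogues of the recollement were proved by McGerty--Nevins~\cite{MN} and Bellamy--Dodd--McGerty--Nevins~\cite{BDMN}.

Our extension is built in three steps. We represent a microsheaf near the core of $M^\circ$ by an actual sheaf. We replace that sheaf by a double, whose extra singular support lies on one side of $M\subset M\times\R$. Then we let the double flow forward and take a colimit along continuation maps.

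Each step has a precursor. Doubling is due to Guillermou~\cite{Gu}. Nadler--Shende use it to represent microsheaves with sufficiently isotropic support by sheaves, and they specialize along the backward Liouville flow. Colimits of continuation maps come from Kuo~\cite{Kuo}. To dispense with isotropic supports we prove Proposition~\ref{represent}. It combines the cut-off functors of Kuo and Zhang~\cite{Kuo,Zh}, the Sato triangle as used in \cite{Gu,KL}, and a displacement argument in the spirit of Tamarkin~\cite{Ta}. Our use of Lemma~\ref{nil} follows the familiar pattern of nilpotent descent~\cite{Mat}.

\section{Liouville and Weinstein manifolds}

\subsection{Basic notions}

Let $(M,\theta)$ be an exact symplectic manifold whose Liouville field $Z$ has a complete flow $\Phi_s$, $s\in\R$. Invariant subsets are called \emph{conic}. A \emph{domain} is a compact codimension zero submanifold along whose boundary $Z$ points strictly outward. We say $M$ is \emph{Liouville} if it is the flow-out of a domain $W$.

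The flow-out $M^\circ$ of any domain $W^\circ$ is Liouville, with \emph{core} $K^\circ=\bigcap_s\Phi_s(W^\circ)$. Its \emph{radial function} $r:M^\circ\to[0,\infty)$ is zero on $K^\circ$ and equals $e^s$ on $\Phi_s(\partial W^\circ)$. The core of $M$ is denoted $K$.

We give $M\times\R$ the contact form $\alpha=dt+\theta$ and identify $M$ with $M\times\{0\}$. The contact Hamiltonian $t$ generates the flow
\begin{equation}\label{lift}
\varphi_s(m,t)=(\Phi_s(m),e^st).
\end{equation}
A function $\beta$ on $M$, viewed as a contact Hamiltonian, generates a flow covering its Hamiltonian flow on $M$, along which
\begin{equation}\label{tdot}
\dot t=\beta-Z\beta .
\end{equation}

\subsection{Cell decompositions}

A Liouville manifold is \emph{Weinstein} if $Z$ is gradient-like for an exhausting Morse function $h$. The zeros of $Z$ are then hyperbolic, the stable cells are isotropic, and the unstable cells $C_p$ are coisotropic~\cite{CE}. We take the critical values to be distinct. A trajectory inside a compact set spends a uniformly bounded time outside any given neighborhood of the zeros, since $dh(Z)$ has a positive lower bound there.

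\begin{Lemma}\label{cells}
Let $C$ be a closed union of unstable cells. Then $M\setminus C$ is a Liouville open subset, and is Weinstein. If $C$ is a coisotropic submanifold, its characteristic leaves are contractible.
\end{Lemma}

\begin{proof}
Since $C$ is closed, no trajectory runs from a zero $p\in C$ to a zero $p'\notin C$. If such zeros have consecutive critical values $h(p)<h(p')$, we can interchange the values without changing $Z$ \cite[Theorem~4.1]{Mil}. After finitely many interchanges, the zeros in $C$ are those above some regular value $c$. Then $M\setminus C$ is the flow-out of $\{h\le c\}$.

The characteristic distribution $TC^\perp$ is invariant under the flow. At a zero $p\in C$ we have $T_pC^\perp\subset (T_pC_p)^\perp\subset T_pC_p$. So for a suitable metric the flow expands $TC^\perp$ at a positive rate near the zeros. Therefore $\Phi_{-s}$ contracts $TC^\perp$ uniformly to zero over $C\cap W$ as $s\to\infty$. Any sphere mapped to a leaf is thus eventually carried into a single plaque of a finite foliated atlas of $C\cap W$. Hence it is null-homotopic in its leaf.
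\end{proof}

\subsection{Tameness}

A subset of an analytic manifold is \emph{definable} if it is locally definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. This structure has analytic cell decompositions and smooth bump functions \cite{DM1,DM2}. A definable subset of $M\times\R$ is \emph{isotropic} if $\alpha$ vanishes on its strata. In an analytic manifold we take domains to have analytic boundary. This can be arranged by a small perturbation, which does not change the flow-out.

\begin{Definition}
An analytic Weinstein manifold is \emph{tame} if near each zero there are analytic coordinates and real numbers $a_i$ such that
\begin{equation}\label{normal}
\theta=\sum_i (1-a_i)\xi_i\,dx_i-a_ix_i\,d\xi_i,\qquad Z=\sum_i a_ix_i\partial_{x_i}+(1-a_i)\xi_i\partial_{\xi_i}.
\end{equation}
\end{Definition}

\begin{Remark}\label{generic}
In \cite{N} the field $Z$ is a gradient near its zeros, so its eigenvalues $a_i,1-a_i$ are real. For almost every $(a_i)$, the vector $(1,a_1,\dots,a_n)$ is Diophantine. For analytic $\theta$, Siegel's theorem then linearizes $Z$ analytically. The equation $L_Z\theta=\theta$ allows only the monomials $\xi_i\,dx_i$ and $x_i\,d\xi_i$, and a rescaling gives \eqref{normal}.
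\end{Remark}

The \emph{limit set} of a family of subsets $B_s$, $s\geq0$, is $\bigcap_a\overline{\bigcup_{s\ge a}B_s}$.

\begin{Lemma}\label{tame}
Let $M$ be tame and $B\subset M\times\R$ compact, definable and isotropic. The limit sets of $\varphi_s(B)$ and $\varphi_{-s}(B)$ are definable and isotropic. If $B\subset M$, so is the closure of $\bigcup_{s\in\R}\Phi_s(B)$. Liouville open subsets of $M$ are definable.
\end{Lemma}

\begin{proof}
Choose balls $U_p'\Subset U_p$ about the zeros, inside the charts \eqref{normal}. A trajectory in a given domain spends bounded time outside the $U'_p$, and needs a definite time to cross $U_p\setminus U_p'$. So it splits into a bounded number of segments, each either of bounded duration or contained in some $U_p$. The flow is analytic for bounded times, and is given by exponentials in $U_p$. Hence the relation $\Phi_s(m)=m'$ is definable when $m,m'$ range over a domain and $s$ over all of $\R$. This gives all the assertions of definability.

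Let $\Gamma$ be the closure of $\{(\varphi_{\pm s}(b),e^{-s})\mid b\in B,\ s\ge0\}$. Stratify $\Gamma$ so that the last coordinate $f$ satisfies Thom's condition $a_f$ \cite{Loi}. Every vector tangent to a stratum in $\{f=0\}$ is then a limit of vectors tangent to submanifolds of the isotropic sets $\varphi_{\pm s}(B)$. So the limit sets are isotropic. Finally, for $B\subset M$ the set $\bigcup_s\Phi_s(B)$ is isotropic because $\theta(Z)=0$, and taking its closure adds only the two limit sets.
\end{proof}

\section{Microsheaves}

\subsection{Singular support}

Let $X$ be a Euclidean space and $\Sh(X)$ the derived $\infty$-category of sheaves of $k$-vector spaces. We use \cite{KS} for unbounded complexes, as justified by \cite{RS}. Write $\sing(F)\subset S^*X$ for the singular support away from the zero section. For $A\subset S^*X$, put
\[
\cN(A)=\{F\mid \sing(F)\cap A=\varnothing\},\qquad P(A)=\Sh(X)/\cN(A).
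\]

We recall two facts from \cite[Section~3]{GV}. First, the singular support of a sum or product lies in the closure of the union of the singular supports. Second, for $\Omega$ open, $F\in\cN(\Omega)$ if and only if $\Hom(k_\Sigma,F)=0$ for all \emph{$\Omega$-lenses} $\Sigma$. These are certain locally closed sets for which $k_\Sigma$ has compact support in the projection of $\Omega$, and $\sing(k_\Sigma)\subset\Omega$.

It follows that every $F$ receives a map $F^\Omega\to F$ with cone in $\cN(\Omega)$, where $F^\Omega$ is built from the $k_\Sigma$ by shifts and colimits. Thus, as in \cite{Zh},
\begin{equation}\label{cutoff}
\Hom(F^\Omega,\cN(\Omega))=0,\qquad \sing(F^\Omega)\subset\overline\Omega,
\end{equation}
and $F^\Omega$ has compact support if $\overline\Omega$ is compact. The functor $\Sh(X)\to P(\Omega)$ preserves limits and colimits, and $P(\Omega)$ is idempotent-complete. For $A$ compact, $P(A)$ is the filtered colimit of the $P(\Omega)$ with $\Omega\supset A$, so it too is idempotent-complete.

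\subsection{Continuation}

Let $\rho_u$, $u\in[0,\eps]$, be a compactly supported contact isotopy of $S^*X$ with Hamiltonian $g_u$. After reparametrizing, we may extend it to be stationary for the other values of $u\in\R$. By \cite{GKS} there are autoequivalences $T_u$ of $\Sh(X)$ with $\sing(T_uF)=\rho_u(\sing F)$. The $T_uF$ are the slices of a sheaf $\mathbf F$ on $X\times\R$, whose nonzero singular covectors have the form
\begin{equation}\label{movie}
(x,u;\ \xi,\,-|\xi|\,g_u(x,[\xi])),\qquad \xi\neq0,\quad (x,[\xi])\in\rho_u(\sing F).
\end{equation}

Let $p:X\times\R\to X$ be the projection. Suppose $g_u\ge0$ on $\rho_u(\sing F)$ for all $u$. Then there is a \emph{continuation map} \cite[Proposition~4.8]{GKS}
\[
c_F:F\xleftarrow{\ \sim\ }p_*(\mathbf F_{X\times[0,\eps]})\longrightarrow T_\eps F .
\]
It is natural in such $F$ and compatible with concatenation of isotopies. Let $J$ be the closure of $\bigcup_u\rho_u(\sing F)\cap\{g_u\neq0\}$.

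\begin{Lemma}\label{cont}
\begin{enumerate}
\item If $Q$ has compact support and $\sing(Q)\cap J=\varnothing$, then $\Hom(Q,c_F)$ is invertible. In particular, $\sing(\cone c_F)\subset J$.
\item If $g_u=0$ on $\rho_u(\sing G)$ for all $u$, then $c_G$, $\Hom(c_F,G)$ and $\Hom(G,c_F)$ are invertible.
\item Let $\Omega$ be open, with $g_u\ge0$ on $\rho_u(\overline\Omega)$ and $\rho_\eps(\overline\Omega)\cap\Omega=\varnothing$. Then $c_F$ vanishes in $P(\Omega)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\cH$ be the pushforward of $\sHom(p^*Q,\mathbf F)$ to $\R$. By \cite[5.4.4, 6.4.5]{KS}, a singular covector $\sigma\,du$ of $\cH$ arises from covectors $(x_n,u_n;\xi_n,\sigma_n)$ of $\mathbf F$ and $(x_n';\xi_n')$ of $Q$. These satisfy $\sigma_n\to\sigma$, $\xi_n-\xi_n'\to0$ and $\lim x_n=\lim x_n'$. If $\sigma\ne0$, then by \eqref{movie} the $|\xi_n|$ are bounded below, and the $(x_n,[\xi_n])$ are points of $J$ accumulating on $\sing(Q)$. This is excluded, so $\cH$ is constant.

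The fiber of $c_F$ is $p_*(\mathbf F_{X\times[0,\eps)})$. By \eqref{movie} and \cite[5.4.14]{KS} it equals $p_*\sHom(k_{X\times(0,\eps]},\mathbf F)$. So $\Hom(Q,\fib c_F)=\Hom(k_{(0,\eps]},\cH)=0$. The last claim follows by testing against lenses.

(2) By \eqref{movie}, the family of $G$ is constant in $u$, so $c_G$ is invertible. By naturality, the composite
\[
\Hom(F,G)\xrightarrow{\ \sim\ }\Hom(T_\eps F,T_\eps G)\xrightarrow{\ c_F^*\ }\Hom(F,T_\eps G)
\]
is composition with $c_G$. Hence $c_F^*$ is invertible. The other variance is the same.

(3) The composite $F^\Omega\to F\to T_\eps F$ factors through $T_\eps(F^\Omega)$, which lies in $\cN(\Omega)$ by \eqref{cutoff}.
\end{proof}

\subsection{Displaceable sets}

The sheaf $\mush$ on $S^*X$ is the sheafification of $P$. Its sections are idempotent-complete, and its sheaves of morphisms are given by $\muhom$ \cite[6.1.2]{KS}, \cite{NS}. Sections of a sheaf over a compact set will always mean germs of sections near it.

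\begin{Lemma}\label{nil}
In a sheaf of stable categories, let $F_0\to F_1\to\dots\to F_l$ be maps such that the $i$th vanishes on an open set $U_i$. Then the composite vanishes on $\bigcup U_i$.
\end{Lemma}

\begin{proof}
By induction take $l=2$, and work on $U_1\cup U_2$. The first map lifts to a section of $\Gamma_D\sHom(F_0,F_1)$, where $D$ is the complement of $U_1$. The second map kills such sections, since it vanishes on the neighborhood $U_2$ of $D$.
\end{proof}

\begin{Proposition}\label{represent}
Let $A\subset S^*X$ be compact, and disjoint from its image under the geodesic flow for all small positive times. Then $P(A)\to\mush(A)$ is an equivalence.
\end{Proposition}

\begin{proof}
\emph{Full faithfulness.} We have $\Hom_{P(A)}(F,G)=\colim\Hom(F',G)$, a filtered colimit over the maps $F'\to F$ with cone in $\cN(A)$. Any $F'$ can be refined to $F'^\Omega$, for any small neighborhood $\Omega$ of $A$. So we may assume that $F'$ has compact support.

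Let $R_\eps$ be convolution with the constant sheaf on the open ball of radius $\eps$, shifted by $\dim X$. It is an equivalence which moves singular supports by the geodesic flow, and $R_{2\eps}\simeq R_\eps R_\eps$ \cite[Example~3.10]{GKS}. The Sato triangle \cite[Sections~4.3, 4.4]{KS} reads
\[
\colim_{\eps\to0}\Hom(R_\eps F',G)\longrightarrow\Hom(F',G)\longrightarrow\Gamma(S^*X,\muhom(F',G)).
\]
Indeed, up to the shift, $\Hom(R_\eps F',G)$ consists of the sections of $\sHom(p_1^*F',p_2^!G)$ over the $\eps$-neighborhood of the diagonal.

A class in the first term comes from $\Hom(R_{2\eps}F',G)$ for some small $\eps$. Choose $\Omega\supset A$ such that the time $\eps$ flow moves $\overline\Omega$ off $\Omega$, and put $F''=F'^\Omega$. By \eqref{cutoff},
\[
\Hom(R_\eps F'',R_{2\eps}F'')=\Hom(F'',R_\eps F'')=0.
\]
So the transition map from $2\eps$ to $\eps$ vanishes for $F''$, and the class dies. Thus the first term vanishes in the colimit over $F'$.

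The third term maps to $\Gamma(A,\muhom(F,G))$, with fiber $\Gamma_c(S^*X\setminus A,\muhom(F',G))$. A class in this fiber is supported in a compact set disjoint from $A$. It dies for $F'^\Omega$ once $\overline\Omega$ misses that set. This proves full faithfulness.

\emph{Essential surjectivity.} Let $\cM_0\in\mush(A)$. Cover $A$ by compact sets $A_1,\dots,A_l$ near each of which $\cM_0$ is represented by a sheaf. We construct maps $\cM_0\to\cM_1\to\dots\to\cM_l$ between objects with the same property.

Let $F$ represent $\cM_{i-1}$ on an open set $U\supset A_i$, and choose $A_i\subset\Omega\Subset U$. By \eqref{cutoff}, the map $F^\Omega\to\cM_{i-1}$ on $U$ extends by zero to a neighborhood of $A$. Let $\cM_i$ be its cone. It vanishes near $A_i$. It is represented by a sheaf near each $A_j$, by full faithfulness for $A_j$.

By Lemma~\ref{nil}, the map $\cM_0\to\cM_l$ is zero. So $\cM_0$ is a retract of its fiber, which is a finite extension of objects of $P(A)$. Since $P(A)$ is a full, stable, idempotent-complete subcategory, it contains $\cM_0$.
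\end{proof}

\subsection{Background structures}

A \emph{Maslov datum} on a cooriented contact manifold $V$ is a null-homotopy of the obstruction $V\to B(U/O)\to B^2\mathrm{Pic}(k)$. It determines a sheaf $\mush_V$, locally that of a cosphere bundle \cite[Theorem~1.1]{NS}. A stable polarization gives a Maslov datum. Since $\mathrm{Pic}(k)$ has homotopy groups $\Z$ and $k^\times$, two data differ by a class in $H^1(V;\Z)\oplus H^2(V;k^\times)$. The first component compares their underlying bicanonical trivializations.

We say that a submanifold $E\subset V$ \emph{reduces} to a contact manifold $V'$ along a submersion $q:E\to V'$ if two conditions hold. The fibers have dimension $\operatorname{codim}E$, and the contact form of $V$ restricts to a positive multiple of the pullback of that of $V'$. Then $E$ is coisotropic. If we pull back a contact Hamiltonian from $V'$ and extend it to $V$, its flow preserves $E$ and covers the original flow. Along $E$, the contact distribution is the sum of that of $V'$ and the polarized bundle $T_q\otimes\mathbb C$. So a Maslov datum on $V'$ induces one along $E$.

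We use the construction of \cite{Sh,NS} (see also \cite[Section~3]{CKNS}) through the following property.

\smallskip
\noindent\textbf{(R)} \emph{If the Maslov datum of $V$ agrees along $E$ with the one induced from $V'$, then the sheaf of microsheaves on $V$ supported in $E$ is $q^*\mush_{V'}$, compatibly with supports and microstalks.}
\smallskip

This expresses the independence of $\mush$ from the choices in its definition. That sheaf is defined by embedding in a cosphere bundle, thickening along a Lagrangian normal subbundle, and descending from the family of such choices. A local section of $q$ is a contact embedding with thickening $E$, so the same subset of a cosphere bundle computes both sides.

We also use homotopy invariance of sheaves \cite[Appendix~A]{HA}. Pullback along a submersion with contractible fibers preserves global sections. If $q$ is a fiber bundle with compact fiber $\Pi$, then $q_*q^*$ is locally $\Fun(\Pi,-)$, where $\Pi$ is viewed as a finite homotopy type.

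\begin{Definition}
For an exact symplectic manifold $M$ with Maslov datum, $\cF$ is the sheaf on $M$ of objects of $\mush_{M\times\R}$ supported in $M$. If $M$ is analytic, an object is \emph{constructible} if locally its support lies in a closed definable isotropic set, with perfect microstalks at the smooth Lagrangian points.
\end{Definition}

Away from the zeros of $Z$, the hypersurface $M\subset M\times\R$ reduces locally to any transversal $Y$ of the flow. By (R), supports are conic, and $\cF$ is pulled back from $Y$ on any flow box $Y\times\R\subset M$. In particular, for a Liouville open subset and any $c>0$,
\begin{equation}\label{core}
\cF(M^\circ)\simeq\cF(\{r<c\})\simeq\cF(K^\circ).
\end{equation}

\subsection{Presentations}

The next statement moves all our calculations into one cosphere bundle.

\begin{Proposition}\label{present}
Let $M$ be a Liouville target, the flow-out of a domain $W$. There is a locally closed submanifold $E\subset S^*X$ which reduces to $M\times\R$ along a fiber bundle $\pi$ with compact fibers, compatibly with Maslov data. It can be chosen so that $\pi^{-1}(W)$ satisfies the hypothesis of Proposition~\ref{represent}.
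\end{Proposition}

\begin{proof}
Let $W'$ be a slightly larger domain. Form the bundle over $W'$ of unitary frames compatible with the bicanonical trivialization. On its total space $TM$ is framed, and the Maslov datum differs from that of the framing by a class in $H^2(-;k^\times)$.

This class dies on a finite tower of principal bundles with compact groups. Indeed, it has coefficients in a finitely generated subgroup, so we may assume that the coefficients are cyclic. An integral class dies on a circle bundle. For a class modulo $m$, the Bockstein is a torsion class in $H^3(-;\Z)$. By Serre's theorem \cite[Th\'eor\`eme~1.6]{Gr}, it dies on a principal $PU(l)$-bundle, and there the class lifts to an integral one.

We obtain a bundle $W''\to W'$ with compact fibers and trivial vertical tangent bundle, on which the Maslov datum comes from a framing of $TM$. Let $\widehat W$ be a small disk bundle in its vertical cotangent bundle. Give it the form $\widehat\theta$, the sum of $\theta$ and the tautological form defined by a connection. Then $\widehat W$ is a framed exact symplectic manifold.

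Write $\widehat\theta=\sum_{i=1}^N\xi_i\,dx_i$ for functions that embed $\widehat W$ in $T^*\R^N$. After increasing $N$, trivialize the symplectic normal bundle compatibly with the framings. The neighborhood theorem gives an exact codimension zero embedding $\widehat W\times D^{2d}\subset T^*\R^N$, and we take $d\geq3$. It lifts to an embedding of contactizations in $(T^*\R^N\times\R,\,dz+\xi\,dx)\subset S^*\R^{N+1}$. Choose a Legendrian sphere $S^d\subset D^{2d}\times\R$ and put
\[
E'=\{(w,v,t+t')\mid w\in W'',\ (v,t')\in S^d,\ |t|<a\}.
\]
For small $a$ this is embedded and reduces to $W'\times(-a,a)$. The Maslov data agree over one point of $S^d$. Hence they agree everywhere, since $S^d$ is $2$-connected.

The field $\partial_z$ is nowhere tangent to the compact submanifold $\{t=0\}\subset E'$. Rescale by $(x,\xi,z)\mapsto(\lambda x,\lambda\xi,\lambda^2z)$. In the old coordinates the geodesic field becomes proportional to $\partial_z+\lambda^2\xi\cdot\partial_x$. For small $\lambda$ it is nowhere tangent to $\{t=0\}$, so it displaces that set for all small positive times.

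Finally, cut off the Hamiltonian $t$ to have compact support in the interior of $W'\times(-a,a)$, leaving it unchanged near $W\times[-a/2,a/2]$. Let $\varphi'_s$ be the resulting flow. The maps $\varphi_s'\circ\varphi_{-s}$ stabilize on compact sets as $s\to\infty$. Their limit is an open contact embedding $M\times\R\to W'\times(-a,a)$ equal to the identity near $W$. Let $E$ be the part of $E'$ over its image.
\end{proof}

Fix such a presentation, and write $\wt B=\pi^{-1}(B)$. Let $\cG$ be the sheaf on $M$ whose sections over $U$ are the microsheaves near $\wt U$ supported on $\wt U$. By (R) we have $\cG=\pi_*\pi^*\cF$, so \eqref{core} holds for $\cG$ as well. The support of a section of $\cG$ means its image in $M$. Constructibility is defined as before, with microstalks taken in $S^*X$.

\begin{Lemma}\label{descent}
The morphism of sheaves $\pi^*:\cF\to\cG$ has a left adjoint $\pi_\sharp$ and a right adjoint $\pi_*$. All three preserve constructibility and do not enlarge supports. Every $F\in\cF(U)$ is a retract of a finite extension of objects $\pi_\sharp G$. Here each $G$ is supported in $\supp F$, and is constructible if $F$ is. The same holds with $\pi_*$.
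\end{Lemma}

\begin{proof}
Locally the adjoints are the finite colimit and limit over the fiber of $\pi$. These commute with restriction and with microstalks, which proves the first two assertions. Put $F_0=F$ and $F_{i+1}=\cone(\pi_\sharp\pi^*F_i\to F_i)$. On an open set where $\pi$ is trivial the counit splits, so $F_i\to F_{i+1}$ vanishes. Finitely many such sets cover $M$, so $F\to F_l$ vanishes for some $l$ by Lemma~\ref{nil}. Thus $F$ is a retract of the fiber of this map, which is an extension of the $\pi_\sharp\pi^*F_i$. The case of $\pi_*$ is dual.
\end{proof}

\section{Adjunctions for microsheaves}

We keep the presentation, and choose an open set $V\subset S^*X$ containing $E$ as a closed subset. Put
\[
\cS=\{F\in\Sh(X)\mid \sing(F)\cap V\subset\wt M\},\qquad \cS(A)=\cS/(\cS\cap\cN(\wt A))\quad\text{for }A\subset M.
\]
The category $\cS$ is closed under limits and colimits, and maps to $\cG(M)$.

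\subsection{Limits of flows}

\begin{Definition}
A \emph{cut} of $M$ is a pair of closed sets of one of two kinds. The \emph{trivial cut} is $M^+=M$, $M^-=\varnothing$. A \emph{cut along $\partial W$} is $M^\pm=\{\pm(r-1)\ge\eta\}$, where $r$ is the radial function of $W$ and $0<\eta<1$.

A sheaf $F$ is \emph{positive} for the cut if $\sing(F)\subset\wt B$ for a compact subset $B$ of
\begin{equation}\label{positive}
M\ \cup\ (M^+\times\R_{\ge0})\ \cup\ (M^-\times\R_{\le0}).
\end{equation}
It is \emph{negative} if the same holds with the sign of $t$ reversed.
\end{Definition}

Given a cut, choose a smooth function $\kappa$ on $M$ equal to $\pm1$ near $M^\pm$, and let $\psi_s$ be the flow of $g=\kappa t$. On $M$ it is the flow of $\kappa Z$. On $M^\pm\times\R$ it equals $\varphi_{\pm s}$ for $s\ge0$. Thus the closed set \eqref{positive} is forward invariant, and $g>0$ on its part outside $M$.

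\begin{Proposition}\label{limit}
Let $F$ be positive, with $B$ as above. There is a map $F\to LF$ with $LF\in\cS$ and the following properties.
\begin{enumerate}
\item $\Hom(LF,G)\simeq\Hom(F,G)$ for all $G\in\cS$.
\item Within $V$, the singular support of its cone lies over the closure of $\bigcup_{s\ge0}\psi_s(B\setminus M)$.
\item Within $V$, $\sing(LF)$ lies over the limit set of $\psi_s(B)$.
\end{enumerate}
Dually, a negative $F$ receives a map $RF\to F$, universal among maps from $\cS$, which satisfies \textup{(2)} and \textup{(3)}.
\end{Proposition}

\begin{proof}
Extend the pullback of $g$ to a Hamiltonian $\wt g$ on $V$. Choose compactly supported functions $\chi_n\geq0$ on $V$, equal to $1$ near compact sets that exhaust $V$ and contain the preimage of $\bigcup_{0\le s\le n+1}\psi_s(B)$. Put $F_0=F$, and let $F_{n+1}$ be the transport of $F_n$ by the time one flow of $\chi_n\wt g$. Then $\sing(F_n)$ lies over $\psi_n(B)$, and we have continuation maps $F_n\to F_{n+1}$. Define
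\[
LF=\colim_n F_n.
\]
The estimate for sums gives (3). Together with Lemma~\ref{cont}(1), it also gives (2). The flow of $\chi_n\wt g$ preserves its zero set, which contains $\sing(G)$ for $G\in\cS$. So Lemma~\ref{cont}(2) gives (1).

It remains to see that $LF\in\cS$. By (3), a point $a\in\sing(LF)\cap V$ outside $\wt M$ has $\wt g(a)>0$. The flow of $\wt g$ then displaces the closure of a small neighborhood $\Omega$ of $a$ in a short time. By Lemma~\ref{cont}(3), the map $F_n\to F_{n+1}$ vanishes in $P(\Omega)$ for all large $n$. Hence $LF$ vanishes in $P(\Omega)$, a contradiction.

For negative $F$, the reversed isotopies give maps $F_{n+1}\to F_n$. The same arguments apply to $RF=\lim F_n$.
\end{proof}

By (1), $L$ is a partially defined left adjoint to the inclusion of $\cS$. In particular it is functorial.

\subsection{Doubles}

Let $\rho_u$ be a contact isotopy of $M\times\R$ with nonnegative Hamiltonian, supported in $D\times\R$ for a compact set $D\subset M$. Let $O\subset V$ be an open neighborhood of $\wt D$. Cut off the Hamiltonian to a small neighborhood of $t=0$, pull it back to $E$, and extend it to a nonnegative Hamiltonian with compact support in $O$. For small $\eps$, the cut-off does not affect the motion of $M$ up to time $\eps$.

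Let $T$ be the resulting transport at time $\eps$. The \emph{double supported in $O$} is the functor
\[
\delta F=\fib(F\to TF).
\]
Its dual is $\delta'F=\cone(T^{-1}F\to F)$. There are natural maps $\delta F\to F\to\delta'F$.

\begin{Lemma}\label{double}
\begin{enumerate}
\item For $G\in\cN(O)$, we have $\delta G=0$ and $\Hom(\delta F,G)=0=\Hom(G,\delta'F)$.
\item Suppose $\sing(F)\cap O\subset\wt\Lambda$ with $\Lambda\subset M$ closed. Then $\sing(\delta F)\subset\wt B$ for
\[
B=(\Lambda\cap D)\cup\rho_\eps(\Lambda\cap D).
\]
The same holds for $\delta'$, with $\rho_\eps^{-1}$ in place of $\rho_\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is Lemma~\ref{cont}(2). For (2), Lemma~\ref{cont}(1) shows that $\sing(\delta F)$ lies in $O$ and over $D\times\R$. It also lies in $\sing(F)\cup\sing(TF)$.
\end{proof}

An exact functor $f:\mathcal A\to\mathcal B$ is a \emph{quotient} if $\mathcal A/\ker f\to\mathcal B$ is fully faithful and every object of $\mathcal B$ is a retract of one in the image. Quotients are closed under composition.

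Let $A\subset W$ be compact. Call a sheaf $F$ \emph{conic near $A$} if $\sing(F)$ is contained in $\wt M$ near $\wt A$. By Proposition~\ref{represent}, $\cG(A)$ is the full subcategory of $P(\wt A)$ formed by these sheaves.

\begin{Lemma}\label{criterion}
Suppose that for every $F$ conic near $A$ and every small neighborhood $O$ of $\wt A$, there are a cut and a double supported in $O$ such that:
\begin{enumerate}
\item[(a)] $\delta F$ is positive, and $\delta F\to L\delta F$ is invertible in $P(\wt A)$;
\item[(b)] $\delta F\to F$ has a section in $P(\wt A)$;
\item[(c)] if $F\in\cS$, the induced map $e:L\delta F\to F$ has a section in $\cS(A)$.
\end{enumerate}
Then $\cS\to\cG(A)$ is a quotient. The analogous statement holds for constructible objects, provided that $L\delta F$ is constructible whenever $F$ is constructible near $A$.
\end{Lemma}

\begin{proof}
By (a) and (b), every object $F$ of $\cG(A)$ is a retract of $L\delta F$.

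Let $F,G\in\cS$. A map $f:F\to G$ in $P(\wt A)$ is a roof $F\leftarrow F'\to G$ whose first arrow has cone in $\cN(O)$ for some $O$. Then $\delta F'\simeq\delta F$, so we obtain a map $\delta F\to G$. It extends to $v:L\delta F\to G$. By (a), $v=fe$ in $P(\wt A)$. Composing $v$ with the section in (c) lifts $f$ to $\cS(A)$.

Suppose a map $f:F\to G$ in $\cS$ vanishes in $P(\wt A)$. Then it is killed by some $F'\to F$ as above, and hence by $\delta F\to F$. So $fe=0$ by Proposition~\ref{limit}(1), and $f=0$ in $\cS(A)$ by (c).
\end{proof}

Note that if $\delta F\to F$ is invertible in $P(\wt A)$, then (a) implies (c), since the cone of $e$ lies in $\cS\cap\cN(\wt A)$.

\subsection{Open complements}\label{open}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
We apply Lemma~\ref{criterion} to $A=K^\circ$, with the trivial cut. Let $r$ be the radial function of $M^\circ$. Choose a nonincreasing function $\beta(r)\ge0$, equal to $1$ near $r=0$, with support as close to $K^\circ$ as $O$ requires. Let $\rho_u$ be its flow. This flow preserves $r$, and by \eqref{tdot} it changes $t$ by $u(\beta-r\beta')$. Therefore
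\[
\rho_\eps(M)\subset\{t\ge0\},\qquad \rho_\eps(M)\cap K^\circ=\varnothing .
\]

Let $F$ be conic near $K^\circ$. The first relation shows that $\delta F$ is positive. The second shows that $\delta F\to F$ is invertible in $P(\wt K^\circ)$. Moreover, $\rho_\eps(M)$ misses some neighborhood $\{r<\eta,\ |t|<\eta\}$ of $K^\circ$. This neighborhood is backward invariant under \eqref{lift}, so the forward orbit of $\rho_\eps(M)$ misses it too. By Proposition~\ref{limit}(2), $\delta F\to L\delta F$ is invertible in $P(\wt K^\circ)$.

Thus $\cS(K^\circ)\to\cG(K^\circ)$ is fully faithful. It is essentially surjective, because $F\simeq L\delta F$ in $P(\wt K^\circ)$. The same applies to $M$ itself, so by \eqref{core}
\begin{equation}\label{quot}
\cS(K^\circ)\simeq\cG(M^\circ),\qquad\cS(K)\simeq\cG(M).
\end{equation}

Since supports are closed and conic, the kernel $\cS_C$ of $\cS\to\cS(K^\circ)$ consists of the objects supported in $C$. Take $O=V\setminus\pi^{-1}(C\times\R)$, so that $\cS_C\subset\cN(O)$. For $F\in\cS$, the map $L\delta F\to F$ has cone in $\cS_C$. For $G\in\cS_C$,
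\[
\Hom(L\delta F,G)=\Hom(\delta F,G)=0.
\]
Hence maps out of $L\delta F$ are the same in $\cS$, in $\cS(K)$ and in $\cS(K^\circ)$. By \eqref{quot}, the restriction $j^*:\cG(M)\to\cG(M^\circ)$ has a fully faithful left adjoint. Dually, $\delta'F$ is negative, and we obtain a fully faithful right adjoint. Explicitly,
\begin{equation}\label{formula}
j_!j^*F=L\delta F,\qquad j_*j^*F=R\delta'F.
\end{equation}

We now pass to $\cF$. Consider the $F\in\cF(M)$ for which $\Hom(F,-)\to\Hom(j^*F,j^*-)$ is invertible. They form a thick subcategory on which $j^*$ is fully faithful, so their image in $\cF(M^\circ)$ is thick. By adjunction they include $\pi_\sharp j_!G$ for every $G\in\cG(M^\circ)$, and this object restricts to $\pi_\sharp G$. By Lemma~\ref{descent}, the image is all of $\cF(M^\circ)$. This gives the fully faithful left adjoint. The right adjoint is obtained dually from the objects $\pi_*j_*G$. The two triangles then define $i^*$ and $i^!$.
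\end{proof}

\subsection{Closed cells}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
The first assertion is Lemma~\ref{cells}. Since $Z$ is tangent to $C$, the form $\theta$ descends to $N$, and $C\times\R$ reduces to $N\times\R$. By Lemma~\ref{cells}, the submersion $q$ has contractible fibers. So it is a homotopy equivalence, and the Maslov datum of $M$ determines a compatible one on $N$. By (R) and homotopy invariance,
\[
\cF_C(M)\simeq\Gamma(C,q^*\cF)\simeq\cF(N).\qedhere
\]
\end{proof}

This equivalence pulls back supports and preserves microstalks. So it matches constructible objects when $C$ and $q$ are analytic. That holds for a single cell of a tame manifold, since flowing out the chart \eqref{normal} makes $q_p$ linear.

\subsection{Constructibility}

\begin{Proposition}\label{finite}
In Proposition~\ref{limit}, suppose that $M$ is tame and $B$ is definable and isotropic. Then $LF$ is supported in a closed definable isotropic set that depends only on $B$ and the cut. If $F$ has perfect microstalks, so does $LF$. The same holds for $R$.
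\end{Proposition}

\begin{proof}
The sets $B\cap(M^\pm\times\R)$ move by $\varphi_{\pm s}$, and $B\cap M$ moves within its Liouville orbits. By Lemma~\ref{tame}, the limit set of $\psi_s(B)$ lies in a closed definable isotropic set $\Gamma$. This proves the first assertion.

Let $a$ be a smooth Legendrian point of $\wt\Gamma$. Choose local coordinates $(x',z)$ on $X$ such that $a$ is the direction of $dz$ at the origin, and the graph of $dz$ is transverse there to the cone over $\wt\Gamma$. Let $b(x')\ge0$ be a bump function with small support, equal to $1$ near $0$. For small $\eta>0$, the upward conormals of the hypersurfaces
\begin{equation}\label{sweep}
\{z=u\,b(x')\},\qquad |u|\le \eta,\quad x'\in\supp b,
\end{equation}
lie in $V$ and meet $\wt\Gamma$ only at $a$. Put $\Sigma=\{-\eta b\le z<\eta b\}$. By noncharacteristic deformation, $\Hom(k_\Sigma,LF)$ is the microstalk of $LF$ at $a$, up to a shift \cite[2.7.2, Section~7.5]{KS}.

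The compact set $\sing(k_\Sigma)$ is disjoint from $\wt\Gamma$. So the flow of $\wt B$ eventually avoids a neighborhood of it. By Lemma~\ref{cont}(1), the sequence $\Hom(k_\Sigma,F_n)$ is eventually constant. On sheaves whose singular support misses $\sing(k_\Sigma)$, we have
\[
\Hom(k_\Sigma,-)=\Gamma_c(X,\sHom(k_\Sigma,k_X)\otimes-)
\]
by \cite[5.4.14]{KS}, and the right side commutes with colimits. Thus $\Hom(k_\Sigma,LF)=\Hom(k_\Sigma,F_n)$ for large $n$. For $R$ this step is immediate, since $\Hom(k_\Sigma,-)$ commutes with limits.

Now $\sing(F_n)$ lies in the image of $\wt B$ under a contactomorphism. This image is a compact set stratified by finitely many isotropic submanifolds. For large $n$, it meets the conormals of \eqref{sweep} only near $a$. Perturb the function $z$ generically near the origin. Then the graph of $dz$ meets the cone over this set transversally, at finitely many smooth Lagrangian points. By microlocal Morse theory \cite[5.4.20]{KS}, $\Hom(k_\Sigma,F_n)$ is a finite extension of shifted microstalks of $F_n$. These are microstalks of $F$, so they are perfect.
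\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(3)]
In Section~\ref{open}, choose $\beta$ definable, and fix $O$ and $\eps$ as in \eqref{formula}. On the level sets of $r$, the isotopy $\rho_u$ is the Reeb flow of $\partial W^\circ$ for time $u\beta'(r)$. That flow is analytic, so $\rho_\eps$ is definable.

Suppose $j^*F$ is supported in a closed definable isotropic subset of $M^\circ$. Then the set $B$ of Lemma~\ref{double} is definable and isotropic, and depends only on that subset. By \eqref{formula} and Proposition~\ref{finite}, the objects $j_!j^*F$ and $j_*j^*F$ of $\cG(M)$ are supported in a fixed closed definable isotropic set $\Gamma$. They are constructible if $j^*F$ is.

Both statements pass to $\cF$ by Lemma~\ref{descent}, since $j_!\pi_\sharp=\pi_\sharp j_!$ and $j_*\pi_*=\pi_*j_*$. The triangles then show that $i^*$ and $i^!$ preserve constructibility. Finally, take the set $\Gamma$ attached to $\Lambda\cap M^\circ$, and put
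\[
\Lambda^+=\Lambda\cup\overline{\textstyle\bigcup_s\Phi_s(\Gamma\cap C\cap W)}.
\]
By Lemma~\ref{tame} this is a characteristic cone. Since supports are conic, it has the required property.
\end{proof}

Corollary~\ref{morse} follows by removing the cells in decreasing order of critical value.

\section{Localization}

\subsection{Germs at infinity}

To compare stalks we must extend germs backward along the flow as well as forward. This is the purpose of the nontrivial cuts.

\begin{Proposition}\label{germs}
Let $M$ be a Liouville target, the flow-out of $W$, and let $A\subset Y=\partial W$ be a compact isotropic submanifold. Then $\cF(M)\to\cF(A)$ is a quotient.

Suppose also that $M$ is tame, and that $A$ is analytic and lies in an analytic chart where $\theta$ has the form \eqref{normal}. Then $\cF^c(M)\to\cF^c(A)$ is a quotient.
\end{Proposition}

\begin{proof}
We verify the conditions of Lemma~\ref{criterion}, and then descend from $\cG$ to $\cF$.

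\emph{Conditions (a) and (b).} Choose a function $b\ge0$ on $Y$, positive on $A$ and supported near it. Choose $\gamma(r)\geq0$ supported near $1$, equal to $1$ for $|r-1|\le2\eta$, and with $(r-1)\gamma'\le0$. Let $\rho_u$ be the flow of
\[
\beta=r\,b\,\gamma(r),\qquad\text{for which}\qquad \beta-Z\beta=-r^2b\,\gamma'(r).
\]
Take $\eps$ so small that $r$ varies by less than $\eta$ along trajectories. By \eqref{tdot}, $\rho_\eps(M)$ lies in the set \eqref{positive} for the cut along $Y$. So $\delta F$ is positive. By Proposition~\ref{limit}(2), the map $\delta F\to L\delta F$ is microlocally invertible over the collar $\{|r-1|<\eta\}\times\R$. This proves (a).

Near $Y$, the isotopy is the homogeneous lift of the contact flow of $b$. That flow is transverse to the contact planes along $A$, so it is nowhere tangent to $A$. Hence for small $\eps$, the set $\rho_\eps^{-1}(A)$ misses the Liouville orbits through some neighborhood $Y_0\subset Y$ of $A$. In particular, $A$ is displaced. By Lemma~\ref{cont}(3), there is a neighborhood $\Omega$ of $\wt A$ such that $G\to TG$ vanishes in $P(\Omega)$ for every sheaf $G$. This proves (b).

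\emph{Condition (c).} For $G\in\cS$, put $G^+=\cone(L\delta G\to G)\in\cS$. Over the collar, the map $G\to G^+$ is identified with $G\to TG$. So it vanishes in $P(\Omega)$ once $\Omega$ is small. Therefore the colimit $G_\infty\in\cS$ of
\[
G\to G^+\to G^{++}\to\cdots
\]
lies in $\cN(\Omega)$. The fiber of $G\to G_\infty$ is built from objects of the form $L\delta(-)$, so its support meets $Y$ inside $\supp b$.

Apply this construction to $F$, using a second double whose function $b$ is supported in $Y_0$. We obtain a map $F^\flat\to F$ in $\cS$, invertible in $\cS(A)$, with $\supp F^\flat\cap Y\subset Y_0$. Now return to the first double. By the choice of $Y_0$, the sheaf $TF^\flat$ lies in $\cN(\wt A)$, and hence so does $(F^\flat)^+$. The composite $F^\flat\to F\to F^+$ factors through $(F^\flat)^+$. So $F\to F^+$ vanishes in $\cS(A)$, which proves (c).

\emph{The constructible case.} Choose $b$ and $\gamma$ definable, with $\beta$ supported in the chart. The flow of $\beta$ need not be definable, so we use instead the isotopy $\rho_u(x,\xi,t)=(x',\xi',t')$ given for small $u$ by
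\[
x'=x+u\,\partial_\xi\beta(x,\xi'),\qquad \xi=\xi'+u\,\partial_x\beta(x,\xi'),\qquad t'=t+u\,(\beta-Z\beta)(x,\xi').
\]
In the coordinate $z=t-\sum a_ix_i\xi_i$, we have $\alpha=dz+\xi\,dx$ and $z'=z+u\beta(x,\xi')-\xi'\cdot(x'-x)$. Differentiating shows that $\rho_u$ preserves $\alpha$ and has Hamiltonian $\beta(x,\xi')\ge0$. The formula for $t'$ gives (a) as before. By Lemma~\ref{double} and Proposition~\ref{finite}, $L\delta F$ is constructible when $F$ is constructible near $A$.

Let $\Lambda$ be a compact definable isotropic set containing the support of $F$ in $\supp\beta$. We claim that $\rho_u(\Lambda)\cap A=\varnothing$ for small $u>0$. Otherwise, definable choice gives a path $y(u)$ in one stratum of $\Lambda$, smooth for small $u>0$, with $\rho_u(y(u))\in A$. Both $\Lambda$ and $A$ are isotropic. Applying $\alpha$ to the velocity of $\rho_u(y(u))$ therefore shows that the Hamiltonian vanishes there. But it is positive on $A$ for small $u$, which proves the claim. So for small $\eps$ the map $\delta F\to F$ is invertible in $P(\wt A)$. This gives (b) and (c).

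\emph{Descent.} By Lemma~\ref{criterion} and \eqref{quot}, the functor $\cG(M)\to\cG(A)$ is a quotient. The adjoint functors $\pi_\sharp$ and $\pi^*$ preserve objects vanishing near $A$, so they remain adjoint after we divide by these objects. Hence $\cF(M)/\ker\to\cF(A)$ is an equivalence on maps out of any object $\pi_\sharp G$. By Lemma~\ref{descent} it is fully faithful. By the same lemma, its image generates $\cF(A)$ under retracts. The constructible case is identical.
\end{proof}

\subsection{Identification of the sheaf}

\begin{Lemma}\label{base}
Let $f:\mathcal A\to\mathcal B$ be a quotient and $\mathcal D\to\mathcal B$ an exact functor. Then $\mathcal A\times_{\mathcal B}\mathcal D\to\mathcal D$ is a quotient.
\end{Lemma}

\begin{proof}
The kernel is $\ker f$. Modulo this kernel, the maps from $(a_1,d_1)$ to $(a_2,d_2)$ form the filtered colimit of
\[
\Hom(a',a_2)\times_{\Hom(fa_1,fa_2)}\Hom(d_1,d_2)
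\]
over the maps $a'\to a_1$ with cone in $\ker f$. This colimit is $\Hom(d_1,d_2)$. Next let $d\in\mathcal D$ have image $b\in\mathcal B$. Then $b\oplus b[1]$ is the cone of an idempotent on some $f(a)$, so it lies in the image of $f$. Hence $d\oplus d[1]$ lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The conic topology is that of the orbit space $M/\R$. This space has a finite filtration by open sets whose successive differences are points $\{p\}$ and spheres $(C_p\setminus p)/\R$. A map of sheaves is an equivalence if it is so on an open set and on its closed complement. On a sphere this can be tested on stalks. So it suffices to show that $\cF(M)$ maps to each conic stalk of $\cF$ by a quotient.

Let $x$ be a point that is not a zero. Move it along its orbit so that $c=h(x)$ is a regular value, and let $M^\circ$ be the flow-out of $\{h\le c\}$. Since $\cF$ is pulled back from the level set, its conic stalk is $\cF(\{x\})$. Both functors
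\[
\cF(M)\to\cF(M^\circ)\to\cF(\{x\})
\]
are quotients, by Theorem~\ref{main1} and Proposition~\ref{germs}.

Let $p$ be a zero. Let $M^\circ\subset M'$ be the flow-outs of the sublevel sets just below and just above $h(p)$, so that $M'=M^\circ\cup C_p$. The lower level set $Y$ meets the stable cell of $p$ in an isotropic sphere $A$, possibly empty. As $Y_0$ ranges over the neighborhoods of $A$ in $Y$, the sets
\[
U=C_p\cup\textstyle\bigcup_s\Phi_s(Y_0)
\]
form a basis of conic neighborhoods of $p$. Apply the sheaf property to $M'=M^\circ\cup U$ and pass to the filtered colimit over $U$. This gives
\[
\cF(M')\simeq\cF(M^\circ)\times_{\cF(A)}\cF_p,
\]
where $\cF_p$ is the conic stalk. By Proposition~\ref{germs} and Lemma~\ref{base}, the functor $\cF(M')\to\cF_p$ is a quotient. So is $\cF(M)\to\cF(M')$, by Theorem~\ref{main1}.

When $M$ is tame, the same proof applies to $\cF^c$. Every orbit meets a chart \eqref{normal}, and the sphere $A$ lies in one if the level is close to $h(p)$. We perturb the level sets to be analytic, and use Theorem~\ref{main1}(3) and the second half of Proposition~\ref{germs}.

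These identifications respect supports. So imposing support in $\Lambda$ yields $\cF^c_\Lambda$, which gives (1) and (2). Applying the result to the tame Weinstein manifold $M^\circ$ gives (3). Finally, the equivalence $\cF^c(M_p)\simeq\cF^c_{C_p}(M^\circ)$ of Theorem~\ref{main1}(2) replaces a support by its preimage under $q_p$. That preimage lies in $\Lambda$ exactly when the support lies in $\Lambda_p$, which gives (4).
\end{proof}

\end{document}
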